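\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage{stmaryrd}
\usepackage{esint}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathbb M}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\Gr}{\widetilde{Gr}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathbf p}
\newcommand{\WM}{{\textstyle\bigwedge} M}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\spt}{spt}

\title[A strict hierarchy of quasiconvex $Q$-integrands]{A strict hierarchy of quasiconvex $Q$-integrands}
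\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $Q\in\mathbb N$, and in every dimension and codimension at least two, we construct a smooth integrand with linear growth which is quasiconvex for $Q$-valued maps but not for $(Q+1)$-valued maps. Hence no fixed number of sheets detects polyconvexity, which answers a question of De Rosa, Lei and Young. We also construct smooth geometric integrands for which flat discs of multiplicity at most $Q$ are minimizing among all integral currents, while a disc of multiplicity $Q+1$ is not. Finally, we show that one measure with three atoms on the Grassmannian can fail to be approximable by weighted Gaussian images of $Q$-graphs for all $Q$ at once. The proofs rest on a Calder\'on--Zygmund inequality for $Q$-valued maps, which holds for $2\le p<2Q/(Q-1)$ and fails at the endpoint.
\end{abstract}

\maketitle

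\section{Introduction}

Let $m\ge2$ and $k:=n-m\ge2$. A continuous function $\psi:\R^{k\times m}\to\R$ assigns to a weakly differentiable $Q$-valued map $f:U\subseteq\R^m\to\A_Q(\R^k)$ the energy
\[
E_\psi(f)=\int_U\sum_{i=1}^Q\psi(Df_i)\,dx=:\int_U\bar\psi(Df)\,dx .
\]
De Lellis, Focardi and Spadaro \cite{DFS}, following Mattila \cite{Mat}, characterized the lower semicontinuity of such energies through a notion of quasiconvexity for $Q$-integrands. We call $\psi$ \emph{$Q$-quasiconvex} when $\bar\psi$ is a quasiconvex $Q$-integrand, see Definition~\ref{def:qc}. For $Q=1$ this is Morrey's condition. De Rosa, Lei and Young \cite[Theorem~1.8]{DLY} proved that a nonnegative $\psi$ is polyconvex if and only if it is $Q$-quasiconvex for every $Q$; a uniform version is due to Lesniak \cite{Les}. We thus have the chain
\begin{equation}\label{eq:chain}
\text{quasiconvex}\ \Longleftarrow\ 2\text{-quasiconvex}\ \Longleftarrow\ 3\text{-quasiconvex}\ \Longleftarrow\ \cdots\ \Longleftarrow\ \text{polyconvex}.
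\end{equation}
Its two ends differ already on $\R^{2\times2}$, by the examples of Alibert and Dacorogna \cite{AD} and of \v Sver\'ak \cite{Sve}. In \cite[Remark~1.14]{DLY} it is asked whether $Q$-quasiconvexity implies polyconvexity for some finite $Q$, and a negative answer is predicted.

The closest earlier work is that of De Gennaro and De Rosa \cite{DD}. For every $Q$ and $p\ge2$ they construct a non-polyconvex $Q$-integrand whose energy is weakly lower semicontinuous in $W^{1,p}$. Their integrand is an envelope which depends also on the values of the map. It is not known to be continuous, quasiconvex, or of the form $\bar\psi$. The question of \cite{DLY} is left open there, and it is still listed as open in the recent notes \cite{DeR}.

Our first result answers the question, and shows that no arrow in \eqref{eq:chain} can be reversed.

\begin{theorem}\label{thm:main}
Let $m\ge2$, $n-m\ge2$ and $Q\ge1$. There exists $\psi\in C^\infty(\R^{(n-m)\times m},(0,\infty))$, equal to $\sqrt{1+|X|^2}$ outside a compact set, which is $Q$-quasiconvex but not $(Q+1)$-quasiconvex.

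In particular, neither $\psi$ nor the $Q$-integrand $\bar\psi$ is polyconvex. For every bounded open set $U$, the energy $E_\psi$ is weakly lower semicontinuous in $W^{1,p}(U,\A_Q)$ for all $p\in[1,\infty)$, and it is not weakly-$*$ lower semicontinuous in $W^{1,\infty}(U,\A_{Q+1})$.
\end{theorem}

The restriction on the dimensions is necessary: if $m=1$ or $n-m=1$, all the conditions in \eqref{eq:chain} reduce to convexity.

The same phenomenon occurs for parametric integrands, with all integral currents as competitors. Below, a \emph{flat current} is a bounded Lipschitz domain of an oriented $m$-plane, taken with multiplicity one. The remaining notation is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:geom}
Let $m\ge2$, $n-m\ge2$, $Q\ge1$ and $\e\in(0,1)$. There exist $c>0$ and a smooth even function $\Psi:\Gr(m,n)\to[1-\e,1+\e]$, equal to $1$ outside the $\e$-neighborhood of $\pm e_1\wedge\dots\wedge e_m$, with the following properties.
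\begin{itemize}
\item[(i)] For every $q\le Q$, every flat current $S$ and every integral current $T$ with $\partial T=q\,\partial S$,
\[
E_\Psi(T)-qE_\Psi(S)\ge c\,\big(\M(T)-q\M(S)\big).
\]
\item[(ii)] There are a flat current $S$ and a Lipschitz $(Q+1)$-valued graph $T$ with $\partial T=(Q+1)\partial S$ and $E_\Psi(T)<(Q+1)E_\Psi(S)$.
\end{itemize}
\end{theorem}

Burago and Ivanov \cite[Theorems~3 and~5]{BI} showed that minimality of flat discs among real currents is equivalent to polyconvexity, and that minimality among surfaces with a multiplicity-one boundary is not. By Theorem~\ref{thm:geom}, the first multiplicity at which minimality fails can be any integer larger than one.

We next turn to measures on the Grassmannian. Let $\mu$ be a positive measure on $\Gr(m,n)$ whose barycenter $\xi_*=\int\xi\,d\mu$ is simple and nonzero. We call $\mu$ \emph{$Q$-approximable} if there are flat currents $S^j$ oriented by $\xi_*$ and integral currents $T^j$ with
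\[
\partial T^j=Q\,\partial S^j,\qquad \frac{|\xi_*|}{Q\,\M(S^j)}\,\gamma_{T^j}\overset{*}{\rightharpoonup}\mu ,
\]
where $\gamma_T$ is the weighted Gaussian image of $T$. The currents $T^j$ may in particular be Lipschitz $Q$-graphs. Building on \cite[Theorem~4]{BI}, De Gennaro and De Rosa \cite[Theorem~1.2]{DD} found, for each $Q$, a three-atom measure depending on $Q$ which is not a limit of Gaussian images of $Q$-graphs. We remove the dependence on $Q$.

\begin{theorem}\label{thm:meas}
Let $\mu$ be a positive measure on $\Gr(2,4)$ with nonzero simple barycenter, whose support consists of three pairwise transversal planes. Then there is no $Q\in\mathbb N$ for which $\mu$ is $Q$-approximable.
\end{theorem}

An example is the sum of the graphs of $\mathrm{diag}(1,-5)$, $\mathrm{diag}(2,4)$ and $\mathrm{diag}(-3,1)$, each weighted by its area element. The theorem also applies to each of the measures of \cite{DD}. It is a multivalued counterpart of \v Sver\'ak's rigidity theorem for three gradients, see \cite{Sve,Mul}.

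All three results come from the following estimate. Set $p_Q:=2Q/(Q-1)$, with $p_1:=\infty$.

\begin{theorem}\label{thm:CZ}
Let $Q\ge1$ and $2\le p<p_Q$. There is $C=C(Q,p)$ such that every Lipschitz map $f:\C\to\A_Q(\C)$ equal to $Q[0]$ outside a compact set satisfies
\begin{equation}\label{eq:CZ}
\int_\C|Df|^p\le C\int_\C|\db f|^p .
\end{equation}
If $Q\ge2$ and $p=p_Q$, then \eqref{eq:CZ} fails for every $C$.
\end{theorem}

For $Q=1$ this is the $L^p$ boundedness of the Beurling transform. The exponent $p_Q$ is the integrability threshold of the gradient of $z^{1/Q}$; Spadaro \cite{Spa} showed that it is the optimal one for planar Dir-minimizing maps. The point for us is that $p_{Q+1}<p_Q$. At the exponent $p_{Q+1}$, the inequality \eqref{eq:CZ} holds with $Q$ sheets and fails with $Q+1$. This lets us write down a $Q$-quasiconvex integrand directly, and avoid the envelopes whose difficulties are described in \cite{DD}. The idea of subtracting a small multiple of $|X|^p$ from a polyconvex function, and paying for it with a Calder\'on--Zygmund inequality, is taken from the single-valued theory \cite{AD,Iwa}.

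\vspace{2ex}

{\bf Structure of the paper.}
Section~\ref{sec:prelim} contains the notation and the facts we quote. In Section~\ref{sec:CZ} we prove Theorem~\ref{thm:CZ}, by comparison with holomorphic multivalued maps. Theorem~\ref{thm:meas} is deduced in Section~\ref{sec:meas}. In Section~\ref{sec:integrand} we construct the integrands and prove Theorems~\ref{thm:main} and~\ref{thm:geom}. Both of these sections pass from Lipschitz maps to currents by means of the truncation Lemma~\ref{lem:trunc}, whose proof is given in Section~\ref{sec:trunc}.

\section{Notation and preliminaries}\label{sec:prelim}

We write $B(x,r)$ for an open ball, $B_r=B(0,r)$, $D=(-\frac12,\frac12)^m$ and $e_{ij}=e_i\wedge e_j$. Matrices carry the Hilbert--Schmidt norm. The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Currents}
We refer to \cite{Sim} for the general theory. Integral currents have compact support, and $\M$ denotes the mass. We identify $\Gr(m,n)$ with the unit simple $m$-vectors, and functions on it with their positively $1$-homogeneous extensions. The weighted Gaussian image $\gamma_T$ is the push-forward of $\|T\|$ under the orientation of $T$, and $E_\Psi(T):=\int\Psi\,d\gamma_T$. If $S$ is a flat current with orientation $\xi_S$ and $\partial T=q\,\partial S$, then testing with constant forms gives
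\begin{equation}\label{eq:bary}
\int\xi\,d\gamma_T=q\,\M(S)\,\xi_S .
\end{equation}

Let $(x,y)\in\R^m\times\R^k$ be coordinates on $\R^n$ and $\pp(x,y)=x$. For an $m$-vector $\xi$, let $\xi^0$ be the value on $\xi$ of $dx_1\wedge\dots\wedge dx_m$, and let $\xi^1_{aj}$ be the value of the same form with $dx_j$ replaced by $dy_a$. This defines a linear map
\[
\Pi\xi:=(\xi^0,\xi^1)\in V:=\R\times\R^{k\times m},\qquad|\Pi\xi|\le|\xi| .
\]
Let $\WM(X)$ be the wedge product of the columns of $\binom{I}{X}$. It orients the graph of $X$, and $\Pi\WM(X)=(1,X)$. A simple $\xi$ with $\xi^0\ne0$ equals $\xi^0\WM(\xi^1/\xi^0)$, and we call $\xi^1/\xi^0$ its \emph{slope}.

\subsection{Multivalued maps}
We follow \cite{DS11,DS15}. The space $\A_Q(\R^k)$ consists of the sums $\sum_{i=1}^Q[y_i]$ of Dirac masses, with the $\ell^2$ matching distance $\G$. For $f=\sum_i[f_i]$ we put $|f|^2=\sum_i|f_i|^2$ and $|Df|^2=\sum_i|Df_i|^2$. By $\Lip_c(\R^m,\A_Q(\R^k))$ we mean the Lipschitz maps equal to $Q[0]$ outside a compact set. Besides the chain rules, we use the following facts.
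\begin{itemize}
\item[(a)] A Lipschitz $Q$-valued map on an interval is a sum of $Q$ Lipschitz curves \cite[Proposition~1.2]{DS11}.
\item[(b)] An $L$-Lipschitz $Q$-valued map on a subset of $\R^m$ has a $C(m,Q)L$-Lipschitz extension to $\R^m$ \cite[Theorem~1.7]{DS11}.
\item[(c)] There is a bi-Lipschitz embedding $\bm\iota:\A_Q(\R^k)\to\R^N$ such that $|D(\bm\iota\circ f)|=|Df|$ a.e.\ for locally Lipschitz $f$ \cite[Theorem~2.1, Corollary~2.2]{DS11}.
\item[(d)] The graph of a Lipschitz $Q$-valued map over a bounded Lipschitz domain is an integral current. Its boundary is the graph of the boundary values, and the area formula holds \cite[Corollary~1.11, Theorem~2.1]{DS15}.
\end{itemize}

When $m=k=2$ we identify $\R^2$ with $\C$, and write $X=(\alpha,\beta)$ if $Xz=\alpha z+\beta\bar z$. Thus $|X|^2=2(|\alpha|^2+|\beta|^2)$ and $\det X=|\alpha|^2-|\beta|^2$. We put $|\partial f|^2=\sum_i|\partial f_i|^2$, $|\db f|^2=\sum_i|\db f_i|^2$ and $Jf=\sum_i\det Df_i$, so that $|Df|^2=2Jf+4|\db f|^2$.

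Let $f$ be Lipschitz and let $\eta$ be a real test function. Applying (d) to the form $\eta(z)\,\bar w\,dw$ gives $\int\eta\,Jf=\int\sum_i\bar f_i(\partial\eta\,\db f_i-\db\eta\,\partial f_i)$. With $v:=\sum_i\bar f_i\,\db f_i$ we have $\sum_i\bar f_i\,\partial f_i=\partial|f|^2-\bar v$, and therefore
\begin{equation}\label{eq:jac}
\int\eta\,Jf=\frac14\int|f|^2\Delta\eta+2\,\mathrm{Re}\int v\,\partial\eta .
\end{equation}
In particular,
\begin{equation}\label{eq:L2}
\int|\partial f|^2=\int|\db f|^2=\frac14\int|Df|^2\qquad\text{for } f\in\Lip_c(\C,\A_Q(\C)).
\end{equation}

\subsection{Anisotropic integrands}
For a continuous $\psi:\R^{k\times m}\to\R$, a matrix $X$ and a map $\varphi\in\Lip_c(\R^m,\A_q(\R^k))$, set
\[
I_\psi(X,\varphi):=\int_{\R^m}\sum_{i=1}^q\big(\psi(X+D\varphi_i)-\psi(X)\big)\,dx .
\]
This vanishes when $\psi$ is affine, because $\sum_i\varphi_i$ is Lipschitz with compact support.

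\begin{definition}\label{def:qc}
The function $\psi$ is \emph{$Q$-quasiconvex} if $I_\psi(X,\varphi)\ge0$ for all $X$ and all $\varphi\in\Lip_c(\R^m,\A_Q(\R^k))$.
\end{definition}

Adding zero sheets to $\varphi$ shows that $Q$-quasiconvexity implies $q$-quasiconvexity for $q\le Q$. The inequality defining quasiconvexity of $\bar\psi$ in \cite[Definition~0.1]{DFS} is a sum of inequalities $I_\psi(X_j,\varphi^j)\ge0$, where $\varphi^j$ is $q_j$-valued and supported in $\overline D$, and $\sum_jq_j=Q$. By scaling, the two definitions agree. Thus \cite[Theorem~0.2]{DFS} gives the following.

\begin{theorem}[\cite{DFS}]\label{thm:DFS}
Let $U$ be bounded and open, $p\in[1,\infty)$, and let $\psi$ be continuous with $0\le\psi(X)\le C(1+|X|^p)$. If $\psi$ is $Q$-quasiconvex, then $E_\psi$ is weakly lower semicontinuous in $W^{1,p}(U,\A_Q)$. If $E_\psi$ is weakly-$*$ lower semicontinuous in $W^{1,\infty}(U,\A_Q)$, then $\psi$ is $Q$-quasiconvex.
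\end{theorem}

For $g\in C_c(\R^{k\times m})$ define $\hat g:V\to\R$ by $\hat g(t,Y)=|t|\,g(Y/t)$ and $\hat g(0,Y)=0$. This function is continuous, even and $1$-homogeneous. It is smooth on $V\setminus\{0\}$ if $g$ is smooth. For $R\ge1$ let
\[
\mathcal C_R:=\{(t,Y)\in V:|Y|<Rt\},\qquad b_R(T):=\int_{\{\Pi\xi\notin\mathcal C_R\}}|\Pi\xi|\,d\gamma_T(\xi).
\]

\begin{lemma}\label{lem:trunc}
There are $\Lambda\ge1$ and $C$, depending only on $m,n,Q$, with the following property. Let $q\le Q$, $R\ge1$ and $|X|<R$. Let $S$ be a flat current oriented by $\WM(X)$, and let $T$ be an integral current with $\partial T=q\,\partial S$. Then there is $\varphi\in\Lip_c(\R^m,\A_q(\R^k))$ with $|X+D\varphi_i|\le\Lambda R$ a.e.\ such that
\[
\big|E_{\hat g\circ\Pi}(T)-qE_{\hat g\circ\Pi}(S)-I_g(X,\varphi)\big|\le C\,b_R(T)\sup|g|\qquad\text{for all }g\in C_c(\R^{k\times m}).
\]
\end{lemma}

\section{A Calder\'on--Zygmund inequality: Proof of Theorem~\ref{thm:CZ}}\label{sec:CZ}

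\subsection{Holomorphic multivalued maps}
A map $h:U\subseteq\C\to\A_Q(\C)$ is \emph{holomorphic} if the polynomial $\prod_i(w-h_i(z))$ has holomorphic coefficients. By Newton's identities, it is equivalent to ask that the power sums $\sum_ih_i^l$, $l=1,\dots,Q$, be holomorphic. Such a map is continuous. Outside a discrete closed subset of $U$, it is locally a sum of $Q$ holomorphic functions, possibly repeated. We write $|h'|^2=\sum_i|h_i'|^2=\frac12|Dh|^2$.

The functions $|h|$ and $\sum_i|h_i|^\gamma$, for $\gamma>0$, are continuous, and subharmonic outside the discrete set. Hence they are subharmonic in $U$, and their Laplacians have no atoms. It follows that, as measures,
\begin{equation}\label{eq:lap}
\Delta|h|^2=4|h'|^2,\qquad\Delta\sum_i|h_i|^\gamma\ge\gamma^2\sum_{h_i\ne0}|h_i|^{\gamma-2}|h_i'|^2 .
\end{equation}
Moreover $|h|\in W^{1,2}_{loc}$, with $|\nabla|h||\le|h'|$.

We need a form of the higher integrability of \cite{Spa} which is uniform in $h$, whatever the number and position of the branch points. The proof is by induction on $Q$, through a local splitting of the sheets. This scheme is familiar from \cite{DS11} and from the work of Parusi\'nski and Rainer on roots of polynomials \cite{PR}.

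\begin{proposition}\label{prop:holo}
Let $2\le p<p_Q$. Every holomorphic $h:B_2\to\A_Q(\C)$ satisfies
\begin{equation}\label{eq:RH}
\int_{B_1}|h'|^p\le C(Q,p)\Big(\int_{B_2}|h'|^2\Big)^{p/2}.
\end{equation}
\end{proposition}

\begin{proof}
For $Q=1$ this is the mean value inequality. Let $Q\ge2$, and assume the statement for fewer sheets. Since $p<p_Q<p_q$ for $q<Q$, it is available with the same exponent $p$.

The mean $a=\frac1Q\sum_ih_i$ is holomorphic, and $|h'|^2=Q|a'|^2+\sum_i|h_i'-a'|^2$. We may therefore assume that $a=0$. Put $\rho:=|h|$ and $E:=\int_{B_2}|h'|^2$. We may also assume that $0<E<\infty$ and, by homogeneity, that $\max_{\overline B_{7/4}}\rho=1$.

By Cauchy's estimates, the coefficients of $\prod_i(w-h_i)$ are $C(Q)$-Lipschitz on $B_{3/2}$. Ostrowski's theorem \cite[Appendix~A]{Ost} says that if two monic polynomials of degree $Q$ have their roots in the closed unit disc, and their coefficients differ by at most $t$, then their roots can be matched within $C(Q)t^{1/Q}$. Hence
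\begin{equation}\label{eq:holder}
|\rho(y)-\rho(z)|\le\G(h(y),h(z))\le C|y-z|^{1/Q}\qquad\text{for }y,z\in B_{3/2}.
\end{equation}

\noindent\textit{Step 1: We prove a local estimate away from the zeros of $\rho$.}

For $z\in B_1$ with $\rho(z)>0$, set $d=d(z):=c_0\rho(z)^Q$. By \eqref{eq:holder}, we can fix $c_0=c_0(Q)\le\frac18$ so that
\begin{equation}\label{eq:close}
\G(h(y),h(z))\le\frac{\rho(z)}{4Q^{3/2}},\qquad\tfrac12\rho(z)\le\rho(y)\le2\rho(z)\qquad\text{for }y\in B(z,4d).
\end{equation}
Since $h(z)$ has zero mean, its support has diameter at least $\rho(z)/\sqrt Q$. It can thus be divided into two nonempty groups at distance at least $\rho(z)/Q^{3/2}$. By \eqref{eq:close}, on $B(z,4d)$ the map $h$ is a sum of two continuous maps with fewer than $Q$ sheets. Their power sums are continuous, and holomorphic outside a discrete set, so both maps are holomorphic. The induction hypothesis gives
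\begin{equation}\label{eq:loc1}
\int_{B(z,d)}|h'|^p\le Cd^{2-p}\Big(\int_{B(z,2d)}|h'|^2\Big)^{p/2}.
\end{equation}
Testing the identity in \eqref{eq:lap} with a cutoff supported in $B(z,4d)$ yields $\int_{B(z,2d)}|h'|^2\le C\rho(z)^2$. Let
\[
\gamma:=2-(Q-1)(p-2).
\]
Then $\gamma\le2$, and $\gamma>0$ precisely because $p<p_Q$. From \eqref{eq:close} and \eqref{eq:loc1} we obtain
\begin{equation}\label{eq:loc2}
\int_{B(z,d)}|h'|^p\le C\Big(\frac{\rho(z)}d\Big)^{p-2}\int_{B(z,2d)}|h'|^2\le C\int_{B(z,2d)}\rho^{\gamma-2}|h'|^2 .
\end{equation}

\noindent\textit{Step 2: We show that $\int_{B_1}|h'|^p\le C$.}

By Vitali's lemma, there are points $z_j$ such that the balls $B(z_j,d_j/5)$ are disjoint and the balls $B(z_j,d_j)$ cover $B_1\cap\{\rho>0\}$, where $d_j=d(z_j)$. The zeros of $\rho$ are isolated, so this set has full measure in $B_1$. If $y\in B(z_j,2d_j)$, then $d_j$ is comparable to $\rho(y)^Q$ by \eqref{eq:close}. Comparing volumes, we see that the balls $B(z_j,2d_j)$ have overlap at most $C(Q)$.

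We sum \eqref{eq:loc2} over $j$ and use $|h_i|\le\rho$ together with \eqref{eq:lap}. If $\eta\in C_c^\infty(B_{7/4})$ is a fixed cutoff equal to $1$ on $B_{3/2}$, then
\[
\int_{B_1}|h'|^p\le C\int_{B_{3/2}}\sum_{h_i\ne0}|h_i|^{\gamma-2}|h_i'|^2\le\frac C{\gamma^2}\int\sum_i|h_i|^\gamma\,\Delta\eta\le C .
\]

\noindent\textit{Step 3: We conclude.}

If $\rho\ge\frac12$ on $B_1$, then $d_j\ge c$ for all $j$, and \eqref{eq:RH} follows by summing \eqref{eq:loc1}. Otherwise, by \eqref{eq:holder}, the function $u=(\rho-\frac34)_+$ vanishes on a ball of radius $c(Q)$. This function is subharmonic, and its maximum on $\overline B_{7/4}$ is $\frac14$. The mean value and Poincar\'e inequalities give
\[
\tfrac14\le C\|u\|_{L^2(B_2)}\le C\|\nabla u\|_{L^2(B_2)}\le CE^{1/2}.
\]
So $E\ge c$, and \eqref{eq:RH} follows from Step~2.
\end{proof}

\subsection{Almost holomorphic maps}

\begin{lemma}\label{lem:approx}
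Let $2<s<p_Q$. There is $C_0=C_0(Q,s)$ such that for every $\theta>0$ there is $\delta>0$ with the following property. If $f\in\Lip(B_4,\A_Q(\C))$ satisfies
\[
\fint_{B_4}|Df|^2\le1,\qquad\fint_{B_4}|\db f|^2\le\delta,
\]
then there is a function $H\ge0$ with $\fint_{B_1}H^{s/2}\le C_0$ and $\fint_{B_1}\big||Df|^2-H\big|\le\theta$.
\end{lemma}

\begin{proof}
\noindent\textit{Step 1: We replace $f$ by a bounded map.}

Choose $r\in(3,4)$ such that the tangential derivative satisfies $\int_{\partial B_r}|D_\tau f|\le\ell$, where $\ell$ is a universal constant. By (a), the values of $f$ on $\partial B_r$ lie in $Q$ closed discs of radius $\ell$. As long as two centers are at distance at most four times the common radius, we discard one of them and multiply the radius by five. We end with closed discs $\overline B(a_l,\varrho)$, where $\ell\le\varrho\le5^Q\ell$, which contain the values of $f$ on $\partial B_r$ and whose doubles are disjoint.

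The complement $O$ of these discs is open, connected and unbounded. Project the graph of $f$ over $B_r$ to the target. By (d), this gives a compactly supported $2$-current in $\C$ with no boundary in $O$. It vanishes in $O$ by the constancy theorem. Therefore $\int_{B_r}\sum_i\chi_O(f_i)\det Df_i=0$, and
\begin{equation}\label{eq:outside}
\int_{B_r}\sum_i\chi_O(f_i)|Df_i|^2=4\int_{B_r}\sum_i\chi_O(f_i)|\db f_i|^2\le C\delta .
\end{equation}
Take a smooth $\Phi:\C\to\C$, supported in the doubled discs, with $\Phi(w)=w-a_l$ on $\overline B(a_l,\varrho)$, $|\Phi|\le2\varrho$ and $|D\Phi|\le C$. Set $g:=\sum_i[\Phi(f_i)]$. Then $Dg_i=Df_i$ where $f_i\notin O$, and $|Dg_i|\le C|Df_i|$ elsewhere. By \eqref{eq:outside},
\begin{equation}\label{eq:g}
|g|\le C,\qquad\int_{B_3}|\db g|^2+\int_{B_3}\big||Dg|^2-|Df|^2\big|\le C\delta .
\end{equation}

\noindent\textit{Step 2: We pass to the limit.}

By Proposition~\ref{prop:holo}, we can fix $C_0$ so that $\fint_{B_1}|Dh|^s\le C_0$ whenever $h$ is holomorphic and $\int_{B_2}|Dh|^2\le|B_4|$. Suppose that the lemma fails for some $\theta$. Let $f^j$ be counterexamples with $\delta=1/j$, and let $g^j$ be the maps given by Step~1. Along a subsequence, $\bm\iota\circ g^j$ converges a.e.\ and weakly in $W^{1,2}(B_3)$. The limit is $\bm\iota\circ h$ for a bounded $Q$-valued map $h$.

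The power sums $\sum_i(g_i^j)^l$ converge in $L^2$ to those of $h$. Their $\db$ derivatives $l\sum_i(g^j_i)^{l-1}\db g^j_i$ tend to $0$ in $L^2$ by \eqref{eq:g}. By Weyl's lemma, $h$ has a holomorphic representative. For a real $\eta\in C_c^\infty(B_3)$, formulas \eqref{eq:jac}, \eqref{eq:g} and \eqref{eq:lap} give
\[
\int\eta|Dg^j|^2=2\int\eta\,Jg^j+4\int\eta|\db g^j|^2\longrightarrow\frac12\int|h|^2\Delta\eta=\int\eta|Dh|^2 .
\]
In view of (c), weak convergence and convergence of these weighted norms imply that $\bm\iota\circ g^j\to\bm\iota\circ h$ strongly in $W^{1,2}(B_2)$. By \eqref{eq:g}, we get $|Df^j|^2\to|Dh|^2$ in $L^1(B_2)$. In particular $\int_{B_2}|Dh|^2\le|B_4|$. So $H=|Dh|^2$ has the required properties for $j$ large, which is a contradiction.
\end{proof}

\subsection{Proof of the inequality}
What remains is the comparison argument of Caffarelli and Peral \cite{CP}, which we use in the exit-time form of Acerbi and Mingione \cite{AM}.

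\begin{proof}[Proof of Theorem~\ref{thm:CZ}]
\noindent\textit{Step 1: We prove \eqref{eq:CZ}.}

The case $p=2$ is \eqref{eq:L2}. Let $2<p<s<p_Q$. Let $K\ge1$ and $\theta>0$, to be chosen, and let $\delta$ be given by Lemma~\ref{lem:approx}. The functions
\[
F:=|Df|^2,\qquad W:=F+\delta^{-1}|\db f|^2
\]
are bounded and compactly supported. Fix $\lambda>0$. For a.e.\ $x\in\{F>\lambda\}$ there is a largest radius $r$ with $\fint_{B(x,r)}W=\lambda$, and the averages on larger concentric balls are at most $\lambda$. These radii are bounded. By Vitali's lemma, we find disjoint balls $B^j$ such that the balls $5B^j$ cover almost all of $\{F>\lambda\}$, and
\[
\fint_{B^j}W=\lambda,\qquad\fint_{20B^j}W\le\lambda .
\]
After rescaling, Lemma~\ref{lem:approx} provides $H^j\ge0$ with $\fint_{5B^j}(H^j)^{s/2}\le C_0\lambda^{s/2}$ and $\fint_{5B^j}|F-H^j|\le\theta\lambda$. At a point where $F>K\lambda$, either $F\le2|F-H^j|$, or $K\lambda<F<2H^j$. Thus
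\[
\int_{5B^j\cap\{F>K\lambda\}}F\le C\big(\theta+K^{1-s/2}\big)\lambda|B^j|,
\]
where $C$ depends only on $Q$ and $s$. Moreover $\lambda|B^j|\le2\int_{B^j\cap\{W>\lambda/2\}}W$. Summing over $j$, we obtain
\[
\int_{\{F>K\lambda\}}F\le C\big(\theta+K^{1-s/2}\big)\int_{\{W>\lambda/2\}}W .
\]
We multiply by $\lambda^{p/2-2}$ and integrate over $\lambda\in(0,\infty)$, to get
\[
\int|Df|^p\le C(Q,p,s)\big(\theta K^{p/2-1}+K^{(p-s)/2}\big)\int\big(|Df|^p+\delta^{-p/2}|\db f|^p\big).
\]
Choose $K$ large, and then $\theta$ small, so that the factor in front of the last integral is at most $\frac12$. Since $\int|Df|^p$ is finite, \eqref{eq:CZ} follows.

\noindent\textit{Step 2: We show the failure at the endpoint.}

Let $q\ge2$, $p=p_q$ and $0<\sigma<\frac1{12}$. Take a smooth $\eta_\sigma:[0,\infty)\to[0,1]$ which vanishes outside $[\sigma,\frac13]$, equals $1$ on $[2\sigma,\frac16]$, and satisfies $|\eta_\sigma'(r)|\le C/r$. Define
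\begin{equation}\label{eq:test}
f^\sigma(z):=\sum_{w^q=z}[\eta_\sigma(|z|)\,w]\in\Lip_c(\C,\A_q(\C)).
\end{equation}
Since $p(1-1/q)=2$, we have $|Df^\sigma|^p\le C|z|^{-2}$ everywhere. On the annulus $2\sigma<|z|<\frac16$ we have $|Df^\sigma|^p\ge c|z|^{-2}$ and $\db f^\sigma=0$. Hence, with constants independent of $\sigma$,
\begin{equation}\label{eq:testbd}
\int|Df^\sigma|^{p-2}|\db f^\sigma|^2\le C,\qquad\int|Df^\sigma|^p\ge c\log\frac1{12\sigma}.
\end{equation}
As $|\db f^\sigma|\le|Df^\sigma|$, letting $\sigma\to0$ contradicts \eqref{eq:CZ} for $Q=q$.
\end{proof}

\section{Measures not approximable for any $Q$: Proof of Theorem~\ref{thm:meas}}\label{sec:meas}

We prove a more general statement. As in \cite{BI,DD}, we choose coordinates in which one of the planes is vertical. We then tilt it into a steep conformal graph, which Theorem~\ref{thm:CZ} rules out. In this section we identify $\bigwedge^4\R^4$ with $\R$.

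\begin{proposition}\label{prop:atom}
Let $\mu=t[\xi_1]+\mu'$ be a measure on $\Gr(2,4)$ with nonzero simple barycenter, where $t>0$ and $\mu'$ is positive and nonzero. Assume that $\xi\wedge\xi_1$ is nonzero and of constant sign for $\xi\in\spt\mu'$. Then there is no $Q$ for which $\mu$ is $Q$-approximable.
\end{proposition}

\begin{proof}
Let $L$ be a linear isomorphism of $\R^4$, and denote by $L$ also its action on $2$-vectors. Define $L\mu$ by $\int G\,d(L\mu)=\int G\circ L\,d\mu$ for all continuous positively $1$-homogeneous $G$. The area formula gives $\gamma_{L_\sharp T}=L\gamma_T$, so $Q$-approximability is invariant under $L$.

The barycenter $\xi_*$ satisfies $\xi_*\wedge\xi_1=\int\xi\wedge\xi_1\,d\mu'\ne0$. We may thus assume that $\xi_*=e_{12}$ and $t\xi_1=e_{34}$. Then $\xi^0=\xi\wedge e_{34}$ is nonzero and of constant sign on the compact set $\spt\mu'$. The sign is positive, because $\int\xi^0d\mu'=1$. Hence there is a compactly supported probability measure $\nu$ on $\R^{2\times2}$ with
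\[
\int G\,d\mu=G(e_{34})+\int G(\WM(Z))\,d\nu(Z).
\]
For small $\delta>0$, the map $L_\delta(x,y)=(x+\delta y,y)$ fixes $e_{12}$, and
\[
L_\delta e_{34}=\delta^2\WM(\delta^{-1}I),\qquad L_\delta\WM(Z)=\det(I+\delta Z)\,\WM\big(Z(I+\delta Z)^{-1}\big).
\]
Therefore $\int G\,d(L_\delta\mu)=\int G(\WM(Z))\,d\nu_\delta(Z)$, where $\nu_\delta=\delta^2[\delta^{-1}I]+\nu_\delta'$. The positive measures $\nu'_\delta$ have uniformly bounded masses and supports.

Suppose that $\mu$ is $Q$-approximable, and fix $p\in(2,p_Q)$. By Theorem~\ref{thm:CZ}, there is $C_*$ such that $g_0(\alpha,\beta):=C_*|\beta|^p-|\alpha|^p$ satisfies $I_{g_0}(0,\varphi)\ge0$ for all $\varphi\in\Lip_c(\C,\A_Q(\C))$. Fix $\delta$ so small that
\begin{equation}\label{eq:neg}
\int g_0\,d\nu_\delta\le C-\delta^{2-p}<0 .
\end{equation}
Take $R\ge1$ with $\spt\nu_\delta\subset B_R$, and $g\in C_c(\R^{2\times2})$ equal to $g_0$ on $\overline B_{\Lambda R}$. Let $T^j,S^j$ be currents approximating $L_\delta\mu$. Since $g(0)=0$, Lemma~\ref{lem:trunc} with $X=0$ gives
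\[
E_{\hat g\circ\Pi}(T^j)\ge-C\,b_R(T^j)\sup|g| .
\]
The set $\{\Pi\xi\notin\mathcal C_R\}$ is closed in $\Gr(2,4)$ and is $L_\delta\mu$-negligible, so $b_R(T^j)/\M(S^j)\to0$. Dividing by $Q\M(S^j)$ and passing to the limit, we find $\int g_0\,d\nu_\delta\ge0$. This contradicts \eqref{eq:neg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meas}]
Write $\mu=\sum_{i=1}^3t_i[\xi_i]$ with $t_i>0$. The barycenter is simple, so $\sum_{i<j}t_it_j\,\xi_i\wedge\xi_j=0$. The three terms are nonzero by transversality, and two of them have the same sign. After relabeling, these are $\xi_1\wedge\xi_2$ and $\xi_1\wedge\xi_3$. Proposition~\ref{prop:atom} now applies.
\end{proof}

\begin{remark}
Theorem~\ref{thm:meas} gives examples for all $m,n-m\ge2$. Regard $\R^4$ as the space of the variables $x_1,x_2,y_1,y_2$, and multiply each plane by the space of the variables $x_3,\dots,x_m$. In the proof, extend the linear maps by the identity, and evaluate $g_0$ on the upper left $2\times2$ block. The inequality $I_{g_0}(0,\varphi)\ge0$ persists by \eqref{eq:fubini} below.
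\end{remark}

\section{A $Q$-quasiconvex integrand which is not $(Q+1)$-quasiconvex}\label{sec:integrand}

Throughout this section $Q\ge1$ is fixed, and
\[
p:=p_{Q+1}=2+\frac2Q\in(2,p_Q).
\]

\subsection{Definition of the model integrand}
For $X=(\alpha,\beta)\in\R^{2\times2}$ and $\zeta\in\C$, let
\[
P_\zeta(X):=|\zeta|^{p-2}\big(2|\beta|^2-|\alpha-\zeta|^2\big),\qquad P(X):=\max_{\zeta\in\C}P_\zeta(X).
\]
We have $P\ge P_0=0$, and $P_\zeta(X)<0$ if $\zeta\ne0$ and $|\zeta-\alpha|>\sqrt2|\beta|$. Hence the maximum exists, and $P$ is continuous and $p$-homogeneous, with
\begin{equation}\label{eq:Pup}
0\le P(X)\le C|X|^{p-2}|\beta|^2 .
\end{equation}
For $\e_0>0$, the model integrand is
\[
\psi_*(X):=P(X)+|\beta|^p-\e_0|X|^p .
\]

\begin{proposition}\label{prop:model}
If $\e_0=\e_0(Q)>0$ is small enough, then $\psi_*$ is $Q$-quasiconvex. For every $\e_0>0$, there is $f\in\Lip_c(\C,\A_{Q+1}(\C))$, supported in $(-\frac12,\frac12)^2$, with $I_{\psi_*}(0,f)<0$.
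\end{proposition}

\begin{proof}
Fix $X=(\alpha,\beta)$ and $\varphi\in\Lip_c(\C,\A_Q(\C))$. We claim that there is $\zeta$ with
\[
P_\zeta(X)=P(X),\qquad|\zeta|^{p-2}\ge c|X|^{p-2}.
\]
If $\beta=0$, take $\zeta=\alpha$. If $\beta\ne0$, take any maximizer $\zeta$, and compare it with a point $\zeta'$ satisfying $|\zeta'-\alpha|=|\beta|$ and $|\zeta'|=|\alpha|+|\beta|$. This gives
\[
2|\zeta|^{p-2}|\beta|^2\ge P(X)\ge(|\alpha|+|\beta|)^{p-2}|\beta|^2,
\]
and the claim follows.

The quadratic polynomial $P_\zeta$ lies below $P$ and touches it at $X$. By \eqref{eq:L2},
\begin{equation}\label{eq:I1}
I_P(X,\varphi)\ge I_{P_\zeta}(X,\varphi)=|\zeta|^{p-2}\int\big(2|\db\varphi|^2-|\partial\varphi|^2\big)\ge c|X|^{p-2}\int|D\varphi|^2 .
\end{equation}
We now use the elementary inequalities
\[
c|b|^p\le|a+b|^p-|a|^p-p|a|^{p-2}a\cdot b\le C\big(|a|^{p-2}|b|^2+|b|^p\big),
\]
valid in any Euclidean space for $p\ge2$. The first one and Theorem~\ref{thm:CZ} give
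\begin{equation}\label{eq:I2}
I_{|\beta|^p}(X,\varphi)\ge c\int\sum_i|\db\varphi_i|^p\ge c\int|D\varphi|^p .
\end{equation}
The second one gives
\begin{equation}\label{eq:I3}
I_{|\cdot|^p}(X,\varphi)\le C\int\big(|X|^{p-2}|D\varphi|^2+|D\varphi|^p\big).
\end{equation}
The constants in \eqref{eq:I1}, \eqref{eq:I2} and \eqref{eq:I3} depend only on $Q$. Hence $I_{\psi_*}(X,\varphi)\ge0$ if $\e_0$ is small.

Finally, let $f^\sigma$ be the map \eqref{eq:test} with $q=Q+1$. By \eqref{eq:Pup} and \eqref{eq:testbd},
\[
I_{\psi_*}(0,f^\sigma)\le C-c\,\e_0\log\frac1{12\sigma},
\]
which is negative for small $\sigma$.
\end{proof}

\begin{lemma}\label{lem:smooth}
For every $\lambda>0$ there are a $Q$-quasiconvex $\psi_0\in C^\infty(\R^{k\times m})$ and a map $\varphi^*\in\Lip_c(\R^m,\A_{Q+1}(\R^k))$, supported in $D$, such that
\[
|D\varphi^*_i|\le\lambda\ \text{ a.e.},\qquad I_{\psi_0}(0,\varphi^*)<0 .
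\]
\end{lemma}

\begin{proof}
Fix $\e_0$ and $f$ as in Proposition~\ref{prop:model}. Write $x=(x',x'')\in\R^2\times\R^{m-2}$. Let $X'$ be the upper left $2\times2$ block of $X$, and let $\varphi'$ be the projection of $\varphi$ on the first two target coordinates. For $\tilde\psi(X):=\psi_*(X')$, Fubini's theorem gives
\begin{equation}\label{eq:fubini}
I_{\tilde\psi}(X,\varphi)=\int_{\R^{m-2}}I_{\psi_*}\big(X',\varphi'(\cdot,x'')\big)\,dx'' .
\end{equation}
Thus $\tilde\psi$ is $Q$-quasiconvex.

Take a nonzero smooth $\eta\ge0$ with compact support in $(-\frac12,\frac12)^{m-2}$; if $m=2$, it is a positive constant. Set $\varphi^*(x):=\sum_i[(\eta(x'')f_i(x'),0)]$. By homogeneity,
\[
I_{\tilde\psi}(0,\varphi^*)=I_{\psi_*}(0,f)\int\eta^p<0 .
\]
Multiplying $\eta$ by a small constant, we achieve $|D\varphi_i^*|\le\lambda$.

Let $\psi_0=\tilde\psi*\phi$, where $\phi\ge0$ is a mollifier. Then $I_{\psi_0}(X,\varphi)=\int I_{\tilde\psi}(X-Y,\varphi)\phi(Y)\,dY$, so $\psi_0$ is $Q$-quasiconvex. If the support of $\phi$ is small, we still have $I_{\psi_0}(0,\varphi^*)<0$.
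\end{proof}

\subsection{Linear growth and minimality among currents}
We now modify $\psi_0$ at infinity. The use of a Lipschitz truncation to lower the growth of a quasiconvex function goes back to Zhang \cite{Zha}.

We need a smoothed maximum. Given $0<\tau_1<\tau_2<1$, let $\omega$ be a smooth probability density which is positive exactly on $(\tau_1,\tau_2)$, and let $\bar\tau$ be its mean. For $a,s\ge0$ set
\[
\mm(a,s):=\int\max\{a,\tau s\}\,\omega(\tau)\,d\tau .
\]
This function is convex, $1$-homogeneous, nondecreasing in each variable, and smooth for $s>0$. It satisfies $\mm(a,s)\ge\bar\tau s$, and
\begin{equation}\label{eq:max}
\mm(a,s)=\bar\tau s\ \text{ if }a\le\tau_1s,\qquad\mm(a,s)=a\ \text{ if }a\ge\tau_2s,\qquad\partial_s\mm(a,1)>0\ \text{ if }a<\tau_2 .
\end{equation}

\begin{proposition}\label{prop:F}
Let $\psi_0\in C^\infty(\R^{k\times m})$ be $Q$-quasiconvex. There exist $\kappa,\bar\tau>0$ and an even $1$-homogeneous function $F:V\to[0,\infty)$, smooth and positive on $V\setminus\{0\}$, such that:
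\begin{itemize}
\item[(i)] $F(1,X)=1+\kappa\psi_0(X)$ for $|X|\le\frac12$, and $F(1,X)=\bar\tau\sqrt{1+|X|^2}$ for $|X|$ large;
\item[(ii)] $E_{F\circ\Pi}(T)\ge qE_{F\circ\Pi}(S)$ for all $q\le Q$, all flat currents $S$ and all integral currents $T$ with $\partial T=q\,\partial S$.
\end{itemize}
\end{proposition}

\begin{proof}
Take $\mm$ with $\tau_1=\frac12$ and $\tau_2=\frac34$. Take $g\in C_c^\infty(\R^{k\times m})$ equal to $\psi_0$ on $\overline B_{2\Lambda}$, where $\Lambda$ is given by Lemma~\ref{lem:trunc}. For $v=(v^0,v^1)\in V$ define
\[
\Theta(v):=\mm(|v^0|,|v|),\qquad F:=\Theta+\kappa\hat g .
\]
The function $\Theta$ is convex, and it is smooth on $V\setminus\{0\}$ by \eqref{eq:max}. Since $\Theta(v)\ge\bar\tau|v|$, the function $F$ is positive for small $\kappa$. Property (i) follows from \eqref{eq:max}, because $2/\sqrt5>3/4$. We show that (ii) holds for small $\kappa$.

If $\Pi\xi_S=0$, then $E_{F\circ\Pi}(S)=0$ and there is nothing to prove. Otherwise let $u:=\Pi\xi_S/|\Pi\xi_S|$. Reversing both orientations if needed, we may assume that $u^0\ge0$. For a $1$-homogeneous $G$ which is smooth on $V\setminus\{0\}$, put $\mathcal B_G(u,v):=G(v)-DG(u)\cdot v$. By \eqref{eq:bary} and Euler's identity,
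\begin{equation}\label{eq:breg}
E_{G\circ\Pi}(T)-qE_{G\circ\Pi}(S)=\int\mathcal B_G(u,\Pi\xi)\,d\gamma_T(\xi).
\end{equation}

\noindent\textit{Case 1: $u^0\le\frac12$.}
The function $\bar\tau|\cdot|$ touches $\Theta$ from below at $u$. So $D\Theta(u)=\bar\tau u$, and
\[
\mathcal B_\Theta(u,v)\ge\bar\tau(|v|-u\cdot v).
\]
For unit vectors $u,v$, Taylor's formula gives $|\mathcal B_{\hat g}(u,v)|\le C|v-u|^2=2C(1-u\cdot v)$, with $C$ depending only on $g$. By homogeneity, $\mathcal B_F(u,\cdot)\ge0$ as soon as $2C\kappa\le\bar\tau$. Then (ii) follows from \eqref{eq:breg}.

\noindent\textit{Case 2: $u^0>\frac12$.}
Now $S$ is oriented by $\WM(X)$ with $|X|<\sqrt3<2$. We claim that, with $c>0$ independent of $u$,
\begin{equation}\label{eq:gap}
\mathcal B_\Theta(u,v)\ge c|v|\qquad\text{for }v\notin\mathcal C_2 .
\end{equation}
By compactness, it is enough to check that $\mathcal B_\Theta(u,v)>0$ for unit vectors $u,v$ with $u^0\ge\frac12$ and $v\notin\mathcal C_2$. For such vectors $v^0<\frac12$, and in particular $v\ne u$. If $u^0\ge\frac34$, then $\mathcal B_\Theta(u,v)=\Theta(v)-v^0\ge\bar\tau-\frac12>0$. If $u^0<\frac34$, the convexity and homogeneity of $\mm$ give
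\[
\Theta(v)\ge\partial_a\mm(u^0,1)|v^0|+\partial_s\mm(u^0,1),\qquad\text{whence}\qquad\mathcal B_\Theta(u,v)\ge\partial_s\mm(u^0,1)(1-u\cdot v)>0 .
\]
This proves the claim. Since $\mathcal B_\Theta\ge0$ everywhere by convexity, \eqref{eq:breg} and \eqref{eq:gap} yield
\[
E_{\Theta\circ\Pi}(T)-qE_{\Theta\circ\Pi}(S)\ge c\,b_2(T).
\]
Let $\varphi$ be given by Lemma~\ref{lem:trunc} with $R=2$. The matrices $X$ and $X+D\varphi_i$ lie in $\overline B_{2\Lambda}$, so $I_g(X,\varphi)=I_{\psi_0}(X,\varphi)\ge0$. Therefore
\[
E_{\hat g\circ\Pi}(T)-qE_{\hat g\circ\Pi}(S)\ge-C\,b_2(T)\sup|g| .
\]
The last two inequalities give (ii) as soon as $\kappa\,C\sup|g|\le c$.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\psi_0,\varphi^*$ from Lemma~\ref{lem:smooth} with $\lambda=\frac12$, take $F$ from Proposition~\ref{prop:F}, and set $\psi(X):=F(1,X)/\bar\tau$. This function is smooth, positive, and equal to $\sqrt{1+|X|^2}$ for large $|X|$.

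Let $X$ be a matrix and let $\varphi\in\Lip_c(\R^m,\A_Q(\R^k))$. Over a cube containing the support of $\varphi$, let $T$ be the graph of $x\mapsto\sum_i[Xx+\varphi_i(x)]$ and let $S$ be the graph of $X$. By (d) and Proposition~\ref{prop:F}(ii),
\[
\bar\tau\,I_\psi(X,\varphi)=E_{F\circ\Pi}(T)-QE_{F\circ\Pi}(S)\ge0 .
\]
So $\psi$ is $Q$-quasiconvex. On the other hand, Proposition~\ref{prop:F}(i) gives $\bar\tau I_\psi(0,\varphi^*)=\kappa I_{\psi_0}(0,\varphi^*)<0$, so $\psi$ is not $(Q+1)$-quasiconvex.

By \cite[Theorem~1.8]{DLY}, $\psi$ is not polyconvex. Neither is $\bar\psi$, since $\bar\psi(X,\dots,X)=Q\psi(X)$. The statements on semicontinuity follow from Theorem~\ref{thm:DFS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Fix a small $\theta>0$, depending on $\e$. Choose $\lambda\le\frac12$ such that $|\WM(Z)|\le(1-\theta)^{-1}$ for $|Z|\le\lambda$. Take $\psi_0,\varphi^*$ from Lemma~\ref{lem:smooth} with this $\lambda$, and $F$ from Proposition~\ref{prop:F}. Choose $\sigma>0$ with $\sigma F\circ\Pi\le\theta$ on $\Gr(m,n)$. Let $\mm'$ be the smoothed maximum with $\tau_1=1-2\theta$ and $\tau_2=1-\theta$, and let $\bar\tau'$ be the corresponding mean. Define
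\[
\Psi_1(\xi):=|\xi^0|+\sigma F(\Pi\xi),\qquad\Psi_2(\xi):=\mm'\big(\Psi_1(\xi),|\xi|\big).
\]
On $\Gr(m,n)$ we have $1-2\theta\le\Psi_2\le1+\theta$. By \eqref{eq:max}, $\Psi_2=\bar\tau'$ where $|\xi^0|\le1-3\theta$. Since $\Psi_1$ is smooth where $\xi^0\ne0$, the even function $\Psi_2$ is smooth on all of $\Gr(m,n)$.

Let $q,S,T$ be as in (i). By \eqref{eq:bary} and Proposition~\ref{prop:F}(ii), we have $E_{\Psi_1}(T)\ge qE_{\Psi_1}(S)$ and $\M(T)\ge q\M(S)$. Jensen's inequality and the monotonicity of $\mm'$ give
\begin{equation}\label{eq:semi}
E_{\Psi_2}(T)\ge\mm'\big(E_{\Psi_1}(T),\M(T)\big)\ge\mm'\big(qE_{\Psi_1}(S),q\M(S)\big)=qE_{\Psi_2}(S).
\end{equation}

Now let $T^*$ be the graph of $\varphi^*$ over $D$, and let $S^*=\llbracket D\times\{0\}\rrbracket$. All their tangent planes satisfy $\xi^0\ge1-\theta$, so $\Psi_2=\Psi_1$ on them. Hence
\begin{equation}\label{eq:fail}
E_{\Psi_2}(T^*)-(Q+1)E_{\Psi_2}(S^*)=\sigma\kappa\,I_{\psi_0}(0,\varphi^*)<0 .
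\end{equation}

Finally, set $\Psi:=(\Psi_2+c')/(\bar\tau'+c')$ on $\Gr(m,n)$, with $c'>0$. By \eqref{eq:semi}, property (i) holds with $c=c'/(\bar\tau'+c')$. By \eqref{eq:fail}, property (ii) holds if $c'$ is small. Moreover $|\Psi-1|\le C\theta$, and $\Psi=1$ outside the $\sqrt{6\theta}$-neighborhood of $\pm e_1\wedge\dots\wedge e_m$. It remains to take $\theta$ small.
\end{proof}

\subsection{Concluding remarks}

\begin{remark}
In \cite[Section~4.5]{DD} the possibility is left open that, for a fixed $Q$, the largest $Q$-quasiconvex function below an integrand always equals its polyconvex envelope. The integrand of Theorem~\ref{thm:main} shows that this is false for every $Q$.
\end{remark}

\begin{remark}
The hierarchy is also strict for measures. The Gaussian image $\gamma_{T^*}$ of the $(Q+1)$-graph in the previous proof is $(Q+1)$-approximable. It is not $q$-approximable for any $q\le Q$, as one sees by integrating $\Psi$ against it.
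\end{remark}

\begin{remark}
The integrand $|X|^2(|X|^2-2\gamma\det X)$ of \cite{AD} is quasiconvex, and not polyconvex, for $\gamma$ slightly larger than $1$. It equals $4\gamma|X|^2|\beta|^2-(\gamma-1)|X|^4$, and $p_2=4$. By \eqref{eq:testbd} with $q=2$, it is not $2$-quasiconvex for any $\gamma>1$.
\end{remark}

\begin{remark}
The constant in Theorem~\ref{thm:CZ} comes from a compactness argument, so we have no explicit value for $\e_0(Q)$. We make no claim about \eqref{eq:CZ} for $p<2$ or for $p>p_Q$.
\end{remark}

\section{A Lipschitz truncation result for currents}\label{sec:trunc}

It remains to prove Lemma~\ref{lem:trunc}. We use the $BV$ estimate for slices due to Jerrard and Soner \cite{JS} and to Ambrosio and Kirchheim \cite{AK}, in the way it is used by De Lellis and Spadaro \cite{DS14}. We give the details because we need the error to be controlled by $b_R(T)$ alone, with no smallness assumption.

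\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
After a translation, $S$ is the graph of $X$ over a bounded domain $\Omega\subset\R^m$. Let $T'$ be the sum of $T$ and of $q$ copies of the graph of $X$ over $\R^m\setminus\Omega$. Then $\partial T'=0$. We treat the sum as a formal one, without cancellation: $\|T'\|$ denotes the sum of the two mass measures, and $\xi$ denotes the orientation of each piece. Let
\[
\nu:=\pp_\sharp\big(|\Pi\xi|\,\|T\|\llcorner\{\Pi\xi\notin\mathcal C_R\}\big).
\]
This is a compactly supported measure on $\R^m$, of mass $b:=b_R(T)$.

\noindent\textit{Step 1: We describe the slices.}

By the area formula, for a.e.\ $x$ the part of $T'$ over $x$ is a finite list $\mathcal L(x)$ of triples $(y,Z,\varsigma)$, repeated according to multiplicity. Here $(x,y)$ is a point at which $\xi^0\ne0$, $Z$ is the slope there, and $\varsigma$ is the sign of $\xi^0$. Integrating a function against $|\xi^0|\,\|T'\|$ amounts to summing it over $\mathcal L(x)$ and integrating in $x$. In particular,
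\begin{equation}\label{eq:list}
E_{\hat g\circ\Pi}(T)-qE_{\hat g\circ\Pi}(S)=\int_{\R^m}\Big(\sum_{\mathcal L(x)}g(Z)-q\,g(X)\Big)dx .
\end{equation}
The constancy theorem gives $\pp_\sharp T=q\llbracket\Omega\rrbracket$, so $\sum_{\mathcal L(x)}\varsigma=q$ for a.e.\ $x$.

Call a triple \emph{bad} if $\varsigma=-1$ or $|Z|\ge R$, and let $N(x)$ be the number of bad triples. Since $|\Pi\xi|\ge|\xi^0|$, we have $N\,dx\le\nu$. The list $\mathcal L(x)$ has at most $q+2N(x)$ entries, and at most $q+N(x)$ of them are not bad.

Let $\mathcal M$ be the centered maximal operator, and let $K:=\{\mathcal M\nu\le\frac12\}$. Then $|\R^m\setminus K|\le Cb$, and $K$ contains the complement of a ball. The function $N$ is integer valued and $N\le\mathcal M\nu$ a.e., so $N=0$ a.e.\ on $K$. Thus, for a.e.\ $x\in K$, the list consists of exactly $q$ triples $(y_i,Z_i,+1)$. We set $f(x):=\sum_i[y_i]$.

\noindent\textit{Step 2: We show that $f$ is Lipschitz.}

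For $\zeta\in C^\infty(\R^k)$ with $|\nabla\zeta|\le1$, let $u_\zeta(x):=\sum_{\mathcal L(x)}\varsigma\,\zeta(y)$. Let $\eta\in C_c^\infty(\R^m)$. We test $\partial T'=0$ with the product of $\eta(x)\zeta(y)$ and of $dx_1\wedge\dots\wedge dx_m$ with the factor $dx_j$ omitted. This gives
\[
\int u_\zeta\,\partial_j\eta\,dx=-\int\eta\sum_a\partial_a\zeta\;\xi^1_{aj}\,d\|T'\| .
\]
Where $\Pi\xi\in\mathcal C_R$ we have $|\xi^1|\le R\xi^0$. Hence $u_\zeta\in BV_{loc}(\R^m)$, and
\[
|Du_\zeta|\le\pp_\sharp\big(|\xi^1|\,\|T'\|\big)\le R(q+N)\,dx+\nu\le Rq\,dx+(R+1)\nu .
\]
In particular $\mathcal M|Du_\zeta|\le CR$ on $K$. At Lebesgue points $x,x'$ of a function $u\in BV_{loc}(\R^m)$ one has the standard estimate
\[
|u(x)-u(x')|\le C|x-x'|\big(\mathcal M|Du|(x)+\mathcal M|Du|(x')\big),
\]
see \cite[proof of Theorem~5.34]{AFP}. We apply it to a countable family of functions $\zeta$ which is locally uniformly dense among the $1$-Lipschitz functions. By Kantorovich duality, the $\ell^1$ matching distance between $f(x)$ and $f(x')$ is at most $CR|x-x'|$, for all $x,x'\in K$ outside a null set. The same bound then holds for $\G(f(x),f(x'))$.

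\noindent\textit{Step 3: We conclude.}

By (b), $f$ extends to a $CR$-Lipschitz map on $\R^m$. It equals $q[Xx]$ outside a ball. Set $\varphi(x):=\sum_i[f_i(x)-Xx]$. Then $\varphi\in\Lip_c(\R^m,\A_q(\R^k))$, and $|X+D\varphi_i|\le\Lambda R$ for a suitable $\Lambda=\Lambda(m,n,Q)\ge1$.

Two rectifiable sets have the same tangent planes almost everywhere on their intersection. So, for a.e.\ $x\in K$, the slopes in $\mathcal L(x)$ are the matrices $Df_i(x)$. By \eqref{eq:list}, the quantity to be estimated is
\[
\Big|\int_{\R^m\setminus K}\Big(\sum_{\mathcal L(x)}g(Z)-\sum_ig(Df_i)\Big)dx\Big|\le\sup|g|\int_{\R^m\setminus K}(2q+2N)\,dx\le C\,b\sup|g| .\qedhere
\]
\end{proof}

\end{document}
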